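\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{Planning Against a Prophet with Capacities:\\ Width and Labels Are Almost Additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the graph-theoretic prophet inequality of Cristi and Oren. An agent walks through a directed acyclic graph with random edge values, and learns the value of an edge only on reaching its tail. The nodes can be covered by $k$ paths, each edge carries at most $d$ labels, and each label has a capacity. Cristi and Oren showed that the agent can collect a $\frac{1}{k(d+2)}$ fraction of the prophet's expected value.

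We show that the losses due to $k$ and to $d$ do not multiply: the agent can always collect an $\Omega\big(1/(k+d\log^2 k)\big)$ fraction. This is optimal up to a constant when $d\le k/\log^2 k$, and up to a factor polylogarithmic in $d$ for all $k$ and $d$. For graphs with $n$ nodes we also prove a ratio of $\Omega\big(1/(k+d+\log^2 n)\big)$, which is $\Omega(1/(k+d))$ whenever $n\le 2^{\sqrt{k+d}}$. Both results allow arbitrary capacities and arbitrary correlation among the edges that leave a node.
\end{abstract}

\section{Introduction}

A prophet inequality compares a decision maker (DM), who sees random values one at a time and must act on each at once, with a prophet who sees them all in advance. When a single value is to be selected, the DM can secure half of the prophet's expectation, and no larger fraction can be guaranteed~\cite{KS78,SC84}. In planning problems the DM has two further handicaps. Her actions decide which opportunities she gets to see, and they use up resources that she may want later. This paper asks how the two handicaps combine.

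\paragraph{Graph-Theoretic Framework.}
Cristi and Oren~\cite{CO24} introduced a model that contains both. The DM walks from $s$ to $t$ in a directed acyclic graph and collects the values of the edges she uses. The first handicap is measured by the \emph{width} $k$, the least number of $s,t$-paths that cover the nodes. The second is measured by the maximum number $d$ of capacitated \emph{labels} on an edge. Their main theorem gives a competitive ratio of $\frac{1}{k(d+2)}$, by choosing a covering path at random and running a contention resolution scheme along it.

Neither factor can be improved much by itself. No algorithm beats $\frac1{k+1}$ when $d=0$~\cite{CO24}, and none beats $O(\log d/d)$ when $k=1$~\cite{MSV23}. For $k=d$, however, these results only place the optimal ratio between the orders $1/k^2$ and $1/k$.

\paragraph{Results: General Graphs.}
Our main result closes this gap up to logarithmic factors. On every instance, the best online policy has competitive ratio
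\[
\Omega\left(\frac{1}{k+d\log^2(1+\min\{k,d\})}\right)
\]
(Theorem~\ref{thm:main}). In particular, the optimal ratio remains $\Theta(1/k)$ when every edge is given as many as $k/\log^2k$ labels.

The proof halves the width repeatedly. We choose two covering paths and compute label prices, together with a potential along the two paths. At these prices, no online policy earns more between two nodes than their difference in potential. The two paths cut the prophet's solution into pieces, and a constant fraction of its value lies in pieces that use only half of the covering paths. We would like to apply induction to these pieces. The difficulty is that the prophet chooses them after seeing the values, from a collection whose size is not bounded in terms of $k$. We show that the pieces can be rounded to a fixed family whose total length, measured by the potential, is under control. Concentration then makes the prophet's freedom of choice cheap.

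\paragraph{Results: Graphs of Moderate Size.}
The natural target is a ratio of $\Omega(1/(k+d))$. We do not reach it on all graphs. We do prove a ratio of $\Omega\big(1/(k+d+\log^2n)\big)$ for graphs with $n$ nodes (Theorem~\ref{thm:size}), so the target holds whenever $n\le 2^{\sqrt{k+d}}$. The numbers of parallel edges and of labels are unrestricted, and so are the distributions.

\paragraph{Results: An Efficient Algorithm.}
The two bounds above concern the optimal online policy, and we make no claim about its running time. As a warm-up we give an efficient algorithm with ratio $\frac{1}{k(d+1)+1}$ (Theorem~\ref{thm:onepass}). Cristi and Oren asked whether a suitable path cover always allows the ratio $\frac1{k+1}$ when $d=0$. This algorithm attains that ratio and needs no cover.

\subsection{Related Work}

The closest work is~\cite{CO24}, and we know of no published improvement of its bound. When the graph is a path with parallel edges, the model describes a combinatorial auction with bundles of size at most $d$, or a network revenue management problem. There the ratio $\frac1{d+1}$ is achievable~\cite{MRST20,CCFPW23}. Marinkovic, Soto and Verdugo~\cite{MSV23} proved the upper bound $O(\log d/d)$, and Fotakis, Platanos and Tolias~\cite{FPT26} extended it to single-minded buyers.

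Several of our tools have precedents. Raising prices in a backward pass follows Ma, Rusmevichientong, Sumida and Topaloglu~\cite{MRST20} and the local ratio method~\cite{BBFNS01}. Limiting the total increase by a slack of $1+\eps$ is an idea used by Paz and Schwartzman~\cite{PS17} for streaming matching. Rubinstein~\cite{R16} applied concentration of the offline optimum to prophet inequalities, and Zhang and Zhang~\cite{ZZ26} combined it with a union bound to handle unions of set systems. Lemma~\ref{lem:windows} is an argument of that kind. Section~\ref{sec:size} conditions on a few features of a random solution and charges this to their entropy, in the spirit of correlation rounding~\cite{RT12}.

\section{Model}

Let $G=(V,E)$ be a finite directed acyclic graph, possibly with parallel edges, in which every node lies on an $s,t$-path. Each edge $e$ has a random value $w_e\ge0$ with finite mean. The DM knows the distributions and walks from $s$ to $t$. We write $u\preceq v$ if $v$ is reachable from $u$, and $u\prec v$ if in addition $u\neq v$. A \emph{chain} is a set of nodes totally ordered by $\preceq$.

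\paragraph{Correlation.}
Each node $u$ has a random vector $X_u$, its \emph{signal}, which the DM sees on reaching $u$. The signals are independent, and the values of the edges leaving $u$ are functions of $X_u$. In~\cite{CO24} the signal is simply the vector of these values.

\paragraph{Edge Labels.}
Each edge $e$ has a set $L_e$ of at most $d$ labels. Label $\ell$ may be used at most $c_\ell$ times, where $c_\ell$ is a positive integer. As in~\cite{CO24}, every labeled edge has an unlabeled parallel edge. We may therefore let the DM cross an edge without \emph{accepting} it, in which case she earns nothing and uses no label. Taking the unlabeled twin is at least as good, so this does not change the problem.

A set of edges is \emph{feasible} if it lies on one $s,t$-path and respects the capacities. Let $OPT$ be the maximum value of a feasible set. Let $S^*$ be a maximizer containing only edges of positive value, with ties broken by a fixed rule. Let $A$ be the largest expected value of an online policy, which is attained by backward induction. A policy is \emph{$\alpha$-competitive} if its expected value is at least $\alpha\,\E(OPT)$. For a vector $p$ of label prices we write $p(L_e)=\sum_{\ell\in L_e}p_\ell$.

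\paragraph{Path Covering.}
A node is \emph{live} if some edge leaving it has positive value with positive probability. A \emph{$k$-instance} is one whose live nodes can be partitioned into $k$ chains, some of which may be empty. Every instance on a graph of width at most $k$ is a $k$-instance. With $d$ fixed, let $\rho(k)$ be the least number such that
\[
\E(OPT)\le\rho(k)\cdot A\qquad\text{for every $k$-instance.}
\]
The function $\rho$ is nondecreasing and at least $1$.

\section{Prices and Potentials}

We begin with an algorithm that assigns a potential to every node. We then build a potential on only a few chains, which is the form that both main proofs use.

\subsection{A One-Pass Algorithm}

\begin{theorem}\label{thm:onepass}
Every $k$-instance has a $\frac{1}{k(d+1)+1}$-competitive algorithm, computable from polynomially many expectations that each involve one signal. In particular, $\rho(k)\le k(d+1)+1$.
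\end{theorem}

\paragraph{Algorithm.}
Start with $p=0$ and $\phi(t)=0$, and process the other nodes in reverse topological order. At node $u$, let $\phi_0(u)$ be the maximum of $\phi$ over its out-neighbors. Let $e_u$ be an edge $e=(u,v)$ that maximizes
\[
w_e-p(L_e)+\phi(v)-\phi_0(u),
\]
and let $\sigma_u$ be the positive part of this maximum. Both are functions of $X_u$. Set $\phi(u)=\phi_0(u)+\E(\sigma_u)$, and raise each $p_\ell$ by $\E(\sigma_u\one{\ell\in L_{e_u}})/c_\ell$. Call the resulting price vector $p^u$, with $p^t=0$.

When the DM is at $u$, she accepts $e_u$ if $\sigma_u>0$ and the capacities allow it. Otherwise she moves to a neighbor attaining $\phi_0(u)$ and accepts nothing.

\begin{lemma}\label{lem:onepass}
If the DM arrives at $u$ having used each label $\ell$ exactly $x_\ell$ times, her expected future value is at least $\phi(u)-\langle p^u,x\rangle$.
\end{lemma}
\begin{proof}
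We use backward induction, the case $u=t$ being trivial. Let $p$ be the prices just before $u$ is processed, so that $p\ge p^v$ for every out-neighbor $v$. Given $X_u$, accepting $e_u=(u,v)$ yields at least
\[
w_{e_u}+\phi(v)-\langle p,x\rangle-p(L_{e_u})=\sigma_u+\phi_0(u)-\langle p,x\rangle,
\]
and the other move yields at least $\phi_0(u)-\langle p,x\rangle$. Thus $\sigma_u$ is lost only if some $\ell\in L_{e_u}$ has $x_\ell=c_\ell$. The expected loss is at most
$\sum_{\ell:x_\ell=c_\ell}\E(\sigma_u\one{\ell\in L_{e_u}})\le\langle p^u-p,x\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onepass}.]
By Lemma~\ref{lem:onepass}, the algorithm earns at least $\phi(s)$. If $u\prec u'$, then $\phi(u)\ge\phi(u')+\E(\sigma_u)$, so the numbers $\E(\sigma_u)$ sum to at most $\phi(s)$ on any chain. They vanish at nodes that are not live. Hence $\sum_u\E(\sigma_u)\le k\phi(s)$ and $\langle p^s,c\rangle\le dk\phi(s)$.

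Every edge $e=(u,v)$ satisfies $w_e\le p^s(L_e)+\phi(u)-\phi(v)+\sigma_u$. Since $\phi$ is nonincreasing along paths, summing over $S^*$ gives $\E(OPT)\le(dk+1+k)\phi(s)$.
\end{proof}

\subsection{Potentials on Focal Chains}\label{sec:focal}

The term $dk$ arose because all $k$ chains raised the prices. We now let only a few chains do so. Fix a set $Q$ of \emph{focal} nodes that contains $s$ and $t$. A \emph{trip} from $z\in Q\setminus\{t\}$ is an online policy, possibly randomized, that starts at $z$ with full capacities. It accepts a set $S$ of edges and stops at a random node $Z\in Q$ with $z\prec Z$, without looking at $X_Z$.

\begin{lemma}\label{lem:focal}
Let $Q$ be a union of $m$ chains and let $0<\eps\le1$. There are numbers $\Lambda\le(1+\eps)A$ and $\gamma_e\ge0$, and a function $\psi:Q\to[0,\Lambda]$ that is nondecreasing under $\preceq$, with the following properties. Put
\[
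p_\ell=\frac1{c_\ell}\sum_{e:\,\ell\in L_e}\gamma_e,\qquad g_e=(w_e-p(L_e))^+.
\]
\begin{enumerate}
\item[(a)] $\sum_e\gamma_e\le m\Lambda/\eps$, and $\gamma_e=0$ if $w_e$ is identically zero.
\item[(b)] Every trip from a node $z$ satisfies $\E\big(\sum_{e\in S}g_e\big)\le\E(\psi(Z))-\psi(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\gamma=0$ and $\Phi(t)=0$, and keep $p$ tied to $\gamma$ as in the statement. Process the other nodes of $Q$ in reverse topological order. At $z$, choose a trip $\pi_z$ that maximizes
\[
\E\Big(\sum_{e\in S}(w_e-p(L_e))+\Phi(Z)\Big)
\]
at the current prices, and call the maximum $M_z$. A maximizer exists by backward induction, and we may assume that it accepts only edges with $w_e>p(L_e)$. Increase each $\gamma_e$ by $\E\big((w_e-p(L_e))\one{e\in S}\big)$, computed for $\pi_z$ at the old prices, and let $G_z$ be the total increase. Set
\[
\Phi(z)=M_z+\eps G_z=(1+\eps)G_z+\E(\Phi(Z)),
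\]
where $Z$ is the stopping node of $\pi_z$. Let $p^z$ be the new prices, with $p^t=0$. At the end, put $\Lambda=\Phi(s)$ and $\psi=\Lambda-\Phi$.

A trip may walk to any focal node $z'\succ z$ and accept nothing, so $\Phi(z)\ge\Phi(z')+\eps G_z$. Hence $\psi$ is nondecreasing with values in $[0,\Lambda]$, and the $G_z$ sum to at most $\Lambda/\eps$ on each chain. This gives (a). Property (b) holds because $M_z\le\Phi(z)$, prices only rise, and a trip can decline every edge with $g_e=0$.

It remains to bound $\Lambda$. We claim that a DM who arrives at $z\in Q$ with usage vector $x\le c$ can earn at least $\Phi(z)/(1+\eps)-\langle p^z,x\rangle$ in expectation. The case $z=s$, $x=0$ gives $\Lambda\le(1+\eps)A$.

We prove the claim by backward induction. Let $p$ now denote the prices just before $z$ is processed. For each label $\ell$, the DM draws a uniformly random subset $F_\ell\subseteq\{1,\dots,c_\ell\}$ of size $x_\ell$. She simulates $\pi_z$ and follows its moves. She declines an edge that $\pi_z$ accepts if, for some $\ell$ and some $i\in F_\ell$, it is the $i$-th edge with label $\ell$ that $\pi_z$ accepts. The set $S'$ that she keeps fits in the remaining capacities. Given the run of $\pi_z$, an edge $e\in S$ is declined with probability at most $\sum_{\ell\in L_e}x_\ell/c_\ell$. Therefore
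\[
\E\Big(\sum_{e\in S'}(w_e-p(L_e))\Big)\ge G_z-\langle p^z-p,x\rangle .
\]
The signals at $Z$ and beyond are still unseen, and $p^Z\le p$. By induction she can earn a further $\Phi(Z)/(1+\eps)-\langle p,x\rangle-\sum_{e\in S'}p(L_e)$. Adding the two contributions proves the claim.
\end{proof}

\paragraph{Intervals.}
The potential assigns an interval to every node $u\ne t$ and every edge $e=(u,v)$. With $z$ ranging over $Q$, let
\[
a(u)=\max_{z\preceq u}\psi(z),\qquad b(u)=\min_{z\succ u}\psi(z),\qquad b(e)=\min_{z\succeq v}\psi(z),
\]
and put $J(u)=[a(u),b(u)]$ and $J(e)=[a(u),b(e)]$. Then $J(u)\subseteq J(e)\subseteq[0,\Lambda]$, and each of the three functions is nondecreasing along any path. The length $|J(e)|$ is the potential spent by a detour from $Q$ through $e$.

\paragraph{Stretches.}
List a feasible set in path order and cut the list just before each edge whose tail is focal. We call the resulting parts \emph{stretches}. The \emph{span} of a stretch with first tail $u$ and last edge $e$ is $[a(u),b(e)]$. It contains the intervals of all edges of the stretch. If the next stretch starts at the focal node $z$, then $b(e)\le\psi(z)=a(z)$. So the spans have total length at most $\Lambda$.

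\paragraph{Blocks.}
A \emph{block} of a chain $u_1\prec\dots\prec u_N$ of live nodes is a run $u_f,\dots,u_l$ of consecutive nodes. Its \emph{hull} is $[a(u_f),b(u_l)]$.

\begin{lemma}\label{lem:blocks}
For $0<\delta<1$, such a chain can be partitioned into blocks whose hulls have total length at most $(b(u_N)-a(u_1))/(1-\delta)$, so that each node $u_i$ in a block starting at $u_f$ satisfies
\begin{equation}\label{eq:block}
|J(u_i)|\ge\delta\,\big(b(u_i)-a(u_f)\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $a_i=a(u_i)$ and $b_i=b(u_i)$. Scan the chain, and end the current block at $i$ if $i=N$ or $b_i-a_{i+1}\le\delta(b_i-a_f)$. The total hull length equals $b_N-a_1$ plus the sum of $b_i-a_{i+1}$ over the cuts. That sum is at most $\delta$ times the total hull length, which gives the first claim.

Inequality~\eqref{eq:block} is trivial for $i=f$. For $i>f$, the block did not end at $i-1$, so $b_{i-1}-a_i>\delta(b_{i-1}-a_f)$. Now add $b_i-b_{i-1}\ge\delta(b_i-b_{i-1})$.
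\end{proof}

Define the \emph{excess} of a node $u\neq t$ as $h_u=\max_e\,(g_e-2|J(e)|)^+$, over the edges $e$ that leave $u$. Put $\hat g_e=\min\{g_e,2|J(e)|\}$. Every edge $e$ with tail $u$ then satisfies
\begin{equation}\label{eq:split}
w_e\le p(L_e)+\hat g_e+h_u .
\end{equation}
We can afford to give the prophet the excess of every node in the graph.

\begin{lemma}\label{lem:excess}
In a $k$-instance, $\sum_u\E(h_u)\le2k\Lambda$.
\end{lemma}
\begin{proof}
Only live nodes contribute. Apply Lemma~\ref{lem:blocks} with $\delta=1/2$ to each of the $k$ chains. It suffices to show that $\sum_{i=f}^l\E(h_{u_i})\le|H|$ for a block $u_f,\dots,u_l$ with hull $H$.

Consider the trip that starts at a focal node attaining $a(u_f)$ and visits the block in order. At the first $u_i$ with $h_{u_i}>0$, it accepts the edge $e$ attaining $h_{u_i}$ and goes to a focal node attaining $b(e)$. By~\eqref{eq:block}, $a(u_i)-a(u_f)\le|J(u_i)|\le|J(e)|$. So the potential rises by at most $2|J(e)|=g_e-h_{u_i}$. If there is no such $u_i$, an event of probability $q$, the trip ends at a focal node attaining $b(u_l)$ and the potential rises by $|H|$. Lemma~\ref{lem:focal}(b) and independence give
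\[
\sum_{i=f}^l\PP(h_{u_f}=\dots=h_{u_{i-1}}=0)\,\E(h_{u_i})\le q\,|H|.
\]
If $q$ were $0$, the left side would be positive, so $q>0$. Each probability on the left is at least $q$, and dividing by $q$ finishes the proof.
\end{proof}

\section{General Graphs}\label{sec:general}

This section proves the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, on every graph of width at most $k$ with at most $d$ labels per edge, some online algorithm $ALG$ satisfies
\[
\E(ALG)\ge\frac{\E(OPT)}{C\big(k+d\log_2^2(1+\min\{k,d\})\big)} .
\]
\end{theorem}

The theorem follows by iterating one inequality.

\begin{lemma}\label{lem:halving}
There is an absolute constant $C_1$ such that, whenever $4$ divides $k$,
\[
\sqrt{\rho(k)}\le\sqrt{\rho(k/2)}+C_1\sqrt{k+d}.
\]
\end{lemma}

To prove it, fix a $k$-instance with chains $K_1,\dots,K_k$ and a parameter $0<\eps\le1/6$. All constants hidden in $O(\cdot)$ are absolute.

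\subsection{Choosing the Focal Chains}

We use two focal chains, $Q_1=K_{i_1}\cup\{s,t\}$ and $Q_2=K_{i_2}\cup\{s,t\}$, and put $Q=Q_1\cup Q_2$. A stretch of $S^*$ is \emph{narrow} if the tails of its edges lie in at most $k/2$ of the chains $K_i$. Otherwise it is \emph{wide}. This depends on $Q$ but not on the potential.

\begin{lemma}\label{lem:narrow}
For some $i_1$ and $i_2$, the expected total value of the wide stretches is at most $\frac{15}{16}\E(OPT)$.
\end{lemma}
\begin{proof}
Draw $i_1$ and $i_2$ independently and uniformly. Fix $S^*$, with tails $u_1\prec\dots\prec u_N$, and consider its $j$-th edge. Let $T^-$ index the first $k/4$ distinct chains met by $u_j,u_{j-1},\dots,u_1$. Let $T^+$ index the first $k/4$ met by $u_{j+1},\dots,u_N$. If fewer are met, pad the set to size $k/4$.

With probability $1/16$ we have $i_1\in T^-$ and $i_2\in T^+$. In that case the stretch of the $j$-th edge uses only chains in $T^-\cup T^+$, so it is narrow. The lemma follows by averaging.
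\end{proof}

Fix such a pair, and apply Lemma~\ref{lem:focal} to $Q$ with $m=2$. We use the notation of Section~\ref{sec:focal}. The prices, the potential and all the intervals $J(\cdot)$ are deterministic.

\subsection{A Fixed Family of Windows}

We will cut the prophet's stretches into blocks. The hulls of these blocks are random, but the next lemma rounds them to a deterministic family. It bounds the total length of the family and not its size. This is what keeps the number of nodes out of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:net}
There is a finite family $\mathcal I$ of intervals of positive length, each meeting $[0,\Lambda]$, such that:
\begin{enumerate}
\item[(a)] $\sum_{I\in\mathcal I}|I|\le C_0\,k\,\eps^{-5}\Lambda$ for an absolute constant $C_0\ge1$.
\item[(b)] If $u$ is live and $H\supseteq J(u)$ is an interval with $0<\eps|H|\le|J(u)|$, then some $I\in\mathcal I$ contains $H$ and has $|I|\le(1+2\eps)|H|$.
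\end{enumerate}
\end{lemma}
\begin{proof}
Scan each chain $K_i$ in order, and make its first node a \emph{leader}. A later node $u$ is assigned to the most recent leader $v$ if
\[
(a(u)-a(v))+(b(u)-b(v))\le|J(v)|/2,
\]
and otherwise becomes a leader. Leaders are assigned to themselves. The quantity $a+b$ lies in $[0,2\Lambda]$ and grows by more than $|J(v)|/2$ from a leader $v$ to the next. So the lengths $|J(v)|$ of the leaders of one chain, including the last, sum to at most $5\Lambda$.

For each leader $v$ with $\lambda=|J(v)|>0$, let $r=\eps\lambda/2$ and put into $\mathcal I$ the intervals
\[
[\,b(v)-ir,\ b(v)+jr\,],\qquad 1\le i,j\le\lceil3/\eps^2\rceil .
\]
These are $O(\eps^{-4})$ intervals of length $O(\lambda/\eps)$, which proves (a).

For (b), let $v$ be the leader of $u$ and $\lambda=|J(v)|$. Then $\lambda/2\le|J(u)|\le3\lambda/2$ and $b(v)\in J(u)\subseteq H$. In particular, $\lambda>0$ and $\lambda/2\le|H|\le3\lambda/(2\eps)=3r/\eps^2$. Moving each end of $H$ outward by at most $r$ gives a member of $\mathcal I$. The added length is at most $2r\le2\eps|H|$.
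\end{proof}

A \emph{window} $W$ is specified by an interval $I\in\mathcal I$, two indices $i,j\in\{1,2\}$, and a set $T\subseteq\{1,\dots,k\}$ of size $k/2$ or $k$. Let $z$ be the first node of $Q_i$ with $\psi(z)\ge\min I$, and let $z'$ be the last node of $Q_j$ with $\psi(z')\le\max I$. The edges of $W$ are those $(u,v)$ with
\[
z\preceq u,\qquad v\preceq z',\qquad u\in\textstyle\bigcup_{l\in T}K_l .
\]
Each of them has $J(e)\subseteq I$. Let $OPT_W$ be the maximum of $\sum_{e\in S}\hat g_e$ over feasible sets $S$ of edges of $W$.

\begin{lemma}\label{lem:windows}
Let $\tau=\ln(8C_0k2^k\eps^{-6})$. There are random variables $\Delta_W\ge0$ with $\sum_W\E(\Delta_W)\le\Lambda$ such that every window satisfies
\[
OPT_W\le\Big((1+\eps)\rho(|T|)+\frac{2\tau}{\eps}\Big)|I|+\Delta_W .
\]
\end{lemma}
\begin{proof}
Let $\Delta_W$ be the least nonnegative number for which the inequality holds. We may assume that $W$ has an edge. Keep the graph, signals and labels, give value $\hat g_e$ to the edges of $W$, and give value $0$ to all others. This is a $|T|$-instance with offline optimum $OPT_W$.

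Take a policy for this instance that accepts only edges of $W$. We turn it into a trip from $z$ to $z'$ by simulation. When the policy reaches the tail of an edge of $W$, the trip walks there, passes on the true signal, and accepts whatever the policy accepts. At other nodes the policy is given independent copies of the signals. At the end the trip walks to $z'$. Since $\hat g_e\le g_e$, Lemma~\ref{lem:focal}(b) shows that the policy earns at most $\psi(z')-\psi(z)\le|I|$. Hence
\begin{equation}\label{eq:mean}
\E(OPT_W)\le\rho(|T|)\,|I|.
\end{equation}

Next we use the inequality of Boucheron, Lugosi and Massart~\cite{BLM00} for self-bounding functions. Let $F\ge0$ be a function of independent variables $(X_u)$. Suppose that there are functions $F_u$, not depending on $X_u$, with $0\le F-F_u\le1$ and $\sum_u(F-F_u)\le F$. Then for all $\theta\ge0$,
\[
\ln\E\big(e^{\theta(F-\E F)}\big)\le(e^\theta-\theta-1)\,\E F .
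\]
Take $F=OPT_W/(2|I|)$, and define $F_u$ in the same way with the edges leaving $u$ removed from $W$. Then $F-F_u$ is nonnegative and at most the contribution of $u$ to an optimal set for $F$. These contributions sum to $F$, and each is at most $1$ because $\hat g_e\le2|J(e)|\le2|I|$. So the hypotheses hold.

Since $e^\eps-\eps-1\le\eps^2$, the choice $\theta=\eps$ gives $\E\big(e^{\eps(F-(1+\eps)\E F)}\big)\le1$. By~\eqref{eq:mean} and the inequality $x^+\le e^x$,
\[
\E(\Delta_W)\le\frac{2|I|}{\eps}\,\E\Big(\big(\eps(F-(1+\eps)\E F)-\tau\big)^+\Big)\le\frac{2|I|}{\eps}e^{-\tau}.
\]
Each interval belongs to at most $4\cdot2^k$ windows. Lemma~\ref{lem:net}(a) and the choice of $\tau$ now give $\sum_W\E(\Delta_W)\le\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Tightness}

\begin{proof}[Proof of Lemma~\ref{lem:halving}.]
Write $R=\rho(k)$ and $R'=\rho(k/2)$. Both are finite by Theorem~\ref{thm:onepass}. Apply Lemma~\ref{lem:blocks} with $\delta=\eps$ to the tails of each stretch of $S^*$. This partitions $S^*$ into blocks whose hulls have total length at most $\Lambda/(1-\eps)$. Call the last edge of a block its \emph{exit}, and call the other edges \emph{inner}.

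\emph{Exits.} Suppose that a stretch has hulls $H_1,\dots,H_r$ and exits $e_1,\dots,e_r$. For $i<r$ we have $J(e_i)\subseteq[\min H_i,\max H_{i+1}]$, so
\[
|J(e_i)|\le|H_{i+1}|+\min H_{i+1}-\min H_i .
\]
Also $|J(e_r)|\le b(e_r)-\min H_r$. Hence $\sum_i|J(e_i)|$ is at most $\sum_i|H_i|$ plus the length of the span. Over all stretches this totals at most $3\Lambda$. So the sum of $\hat g_e$ over the exits is at most $6\Lambda$.

\emph{Inner edges.} Consider a block with first tail $u$, last tail $u'$ and hull $H$. Its inner edges have $J(e)\subseteq H$, so they have $\hat g_e=0$ if $|H|=0$. Otherwise~\eqref{eq:block} gives $|J(u')|\ge\eps|H|>0$, and Lemma~\ref{lem:net} provides an interval $I\supseteq H$. Choose $i$ and $j$ so that $a(u)$ is attained on $Q_i$ and $b(u')$ is attained on $Q_j$. Choose $T$ to cover the tails of the stretch, with $|T|=k/2$ if the stretch is narrow and $|T|=k$ if it is wide. The resulting window has $z\preceq u$ and $u'\prec z'$, so it contains all inner edges of the block.

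Several blocks may select the same window $W$. Their inner edges together still form a feasible set, so they contribute at most $OPT_W$ in total. The intervals of the selected windows have total length at most $\frac{1+2\eps}{1-\eps}\Lambda$.

Let $\Sigma_1$ and $\Sigma_2$ be the sums of $\hat g_e$ over the inner edges of the narrow and the wide stretches, respectively. We add the inequalities of Lemma~\ref{lem:windows} over the selected windows, after multiplying those with $|T|=k$ by $R'/R\le1$:
\[
\Sigma_1+\frac{R'}{R}\Sigma_2\le\Big((1+\eps)R'+\frac{2\tau}{\eps}\Big)\frac{1+2\eps}{1-\eps}\Lambda+\sum_W\Delta_W .
\]
By Lemma~\ref{lem:narrow}, $\E(\Sigma_2)\le\frac{15}{16}\E(OPT)\le\frac{15}{16}RA$. We take expectations, add $(1-R'/R)\E(\Sigma_2)$ to both sides, and use $\Lambda\le(1+\eps)A$. This gives
\[
\E(\Sigma_1+\Sigma_2)\le\Big(R'+\frac{15}{16}(R-R')+O\big(\eps R'+\tau/\eps\big)\Big)A .
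\]

\emph{The recursion.} Sum~\eqref{eq:split} over $S^*$. The prices contribute at most $\langle p,c\rangle\le d\sum_e\gamma_e\le2d\Lambda/\eps$. With Lemma~\ref{lem:excess} we obtain
\[
\E(OPT)\le\frac{2d\Lambda}{\eps}+2k\Lambda+6\Lambda+\E(\Sigma_1+\Sigma_2).
\]
This holds for every $k$-instance, and $\tau=O(k+\ln(1/\eps))$. Therefore
\[
R\le R'+\frac{15}{16}(R-R')+O\Big(\eps R'+\frac{k+d+\ln(1/\eps)}{\eps}\Big),
\]
so $R-R'$ is at most $16$ times the last term. Take $\eps=\frac16\min\big\{1,\sqrt{(k+d)/R'}\big\}$. Theorem~\ref{thm:onepass} gives $R'\le k(k+d)$, so $\ln(1/\eps)=O(k)$. We conclude that
\[
R\le R'+O\Big(\sqrt{R'(k+d)}+k+d\Big)\le\big(\sqrt{R'}+C_1\sqrt{k+d}\big)^2
\]
for a large enough absolute constant $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Since $\rho$ is nondecreasing, we may assume that $k=2^r$ with $r\ge1$. Theorem~\ref{thm:onepass} and Lemma~\ref{lem:halving} give
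\[
\sqrt{\rho(k)}\le\sqrt{2d+3}+C_1\sum_{i=2}^r\sqrt{2^i+d}.
\]
At most $\log_2(1+\min\{k,d\})$ terms have $2^i\le d$, and each of them is at most $\sqrt{2d}$. The other terms are at most $\sqrt{2^{i+1}}$ and sum to $O(\sqrt k)$. Squaring proves the theorem.
\end{proof}

Two known constructions show that the dependence on each parameter is nearly right.

\begin{example}[Upper bound of $\frac1{k+1}$, from~\cite{CO24}]\label{ex:k}
Join $s$ to $t$ by an edge of value $1$ and by $k$ disjoint paths of two edges. On each such path the first edge is worth $0$. The second is independently worth $1/\delta$ with probability $\delta$, and $0$ otherwise. Then $A=1$, while $\E(OPT)\to k+1$ as $\delta\to0$.
\end{example}

\begin{example}[Upper bound of $\frac{\log_2(d+2)}{d+1}$, adapted from~\cite{MSV23}]\label{ex:d}
Take a path $s=1,2,\dots,d+1,t$ of unlabeled edges of value $0$. For each pair $\{i,j\}\subseteq\{1,\dots,d+1\}$, create two labels of capacity $1$. For each way of choosing one label from every pair that contains $j$, add an edge with these $d$ labels from $j$ to the next node. The signal of $j$ prescribes, independently for each $i<j$, a uniformly random label of the pair $\{i,j\}$. A labeled edge leaving $j$ is worth $1$ if it carries all the prescribed labels, and $0$ otherwise.

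The prophet earns $d+1$ by always leaving the prescribed label to the later node. A DM who has earned $N$ so far can earn at the next node with probability at most $2^{-N}$. So $\E(2^N)$ grows by at most $1$ per node, and Jensen's inequality gives $A\le\log_2(d+2)$.
\end{example}

Thus Theorem~\ref{thm:main} is tight up to a constant when $d\log^2k\le k$, and up to a factor $O(\log^3(d+2))$ in general.

\section{Graphs of Moderate Size}\label{sec:size}

The factor $\log^2k$ can be traded for an additive term in the number of nodes.

\begin{theorem}\label{thm:size}
There is an absolute constant $C$ such that, on every graph with $n$ nodes, width at most $k$ and at most $d$ labels per edge, some online algorithm $ALG$ satisfies
\[
\E(ALG)\ge\frac{\E(OPT)}{C(k+d+\log_2^2n)} .
\]
\end{theorem}

The proof uses one focal chain, made of waypoints from a sample of the prophet's path. The waypoints are frequent enough to keep the stretches short, and rare enough to reveal little about the signals.

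\paragraph{Waypoints.}
Scale the values so that $\E(OPT)=1$. Put $M=\lceil\log_2(8n)\rceil$, $\beta=\ln(64n)$ and $B=\lceil64\beta\rceil$. A value has \emph{class} $0$ if it is at least $1$, and class $j\in\{1,\dots,M\}$ if it lies in $[2^{-j},2^{1-j})$. Let $S_j$ consist of the edges of $S^*$ whose value has class $j$. For $j\ge1$, let $Y_j$ be the set of tails of the edges in positions $B,2B,\dots$ of $S_j$. Write $Y_{\le j}=(Y_1,\dots,Y_j)$, which is constant for $j=0$.

Let $r_{u,j}$ be the density of the joint law of $(X_u,Y_{\le j})$ with respect to the product of its marginals. It exists because $Y_{\le j}$ takes finitely many values. Let $S'_j$ consist of the edges of $S_j$ whose tail $u$ has $r_{u,j}(X_u,Y_{\le j})\le8$. For every function $f\ge0$ we then have
\begin{equation}\label{eq:density}
\E\big(f(X_u)\one{u\text{ is a tail in }S_j'}\,\big|\,Y_{\le j}\big)\le8\,\E(f(X_u)).
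\end{equation}

\begin{lemma}\label{lem:typical}
The expected total value of $S'_0,\dots,S'_M$ is at least $3/4$.
\end{lemma}
\begin{proof}
The edges of $S^*$ without a class are worth at most $n2^{-M}\le1/8$ in total, and $S'_0=S_0$. It remains to bound the value of $S_j\setminus S_j'$ for $j\ge1$.

Write $\Ent$ for Shannon entropy in nats. Apply Gibbs' inequality to the law on subsets $Y\subseteq V$ that is proportional to $e^{-\beta|Y|}$. Since $|Y_j|\le|S_j|/B$, this gives
\[
\Ent(Y_j)\le\beta\,\E|Y_j|+n\ln(1+e^{-\beta})\le\frac{\E|S_j|+1}{64}.
\]
The mutual information of $X_u$ and $Y_{\le j}$ is the mean of $r\ln r-r+1$ under the product law, where $r=r_{u,j}$. Since $r\ln r-r+1\ge r\one{r>8}$, it is at least $\PP(r_{u,j}(X_u,Y_{\le j})>8)$. The signals are independent, so these mutual informations sum over $u$ to at most $\Ent(Y_{\le j})$. Hence $\E|S_j\setminus S_j'|\le\sum_{i=1}^j\Ent(Y_i)$, and the expected value lost is at most
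\[
\sum_{j=1}^M2^{1-j}\sum_{i=1}^j\Ent(Y_i)\le\frac4{64}\sum_{i=1}^M2^{-i}\big(\E|S_i|+1\big)\le\frac18 .\qedhere
\]
\end{proof}

Each class is now viewed through its own waypoints and those of the more valuable classes. Define
\[
x_{e,j}=\PP(e\in S'_j\mid Y_{\le j}),\qquad v_{e,j}=\E(w_e\one{e\in S'_j}\mid Y_{\le j}).
\]
Let $x_{\ell,j}$ and $v_{\ell,j}$ be the sums of these quantities over the edges with label $\ell$. The \emph{congestion} of an edge is
\[
D_e=\sum_{\ell\in L_e}\frac1{c_\ell}\sum_{j=0}^Mx_{\ell,j}.
\]

\begin{lemma}\label{lem:congestion}
For some outcome of $Y_{\le M}$ with positive probability, the set $E'=\{e:D_e\le8d\}$ satisfies $\sum_{e\in E'}\sum_jv_{e,j}\ge1/2$.
\end{lemma}
\begin{proof}
For $i<j$ we have $v_{\ell,j}\le2^{-i}x_{\ell,j}$ and $2^{-i}x_{\ell,i}\le v_{\ell,i}$, so $v_{\ell,j}x_{\ell,i}\le v_{\ell,i}x_{\ell,j}$. The tower property and the feasibility of $S^*$ give $\E\big(\sum_{i\ge j}x_{\ell,i}\mid Y_{\le j}\big)\le c_\ell$. Therefore
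\[
\E\Big(\sum_{e,j}v_{e,j}D_e\Big)=\sum_\ell\frac1{c_\ell}\sum_{i,j}\E(v_{\ell,j}x_{\ell,i})
\le\sum_{\ell,j}\frac2{c_\ell}\E\Big(v_{\ell,j}\sum_{i\ge j}x_{\ell,i}\Big)\le2\sum_{\ell,j}\E(v_{\ell,j})\le2d .
\]
It follows that $\E\big(\sum_{e\notin E'}\sum_jv_{e,j}\big)\le1/4$; when $d=0$ we simply have $E'=E$. Lemma~\ref{lem:typical} and averaging finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}.]
Fix the outcome $(y_1,\dots,y_M)$ given by Lemma~\ref{lem:congestion}. This fixes $x$, $v$, $D$ and $E'$. Write $\E_j$ for expectation conditioned on $Y_{\le j}=(y_1,\dots,y_j)$. The set $Q=\{s,t\}\cup y_1\cup\dots\cup y_M$ lies on one path, so it is a chain.

Set the values outside $E'$ to zero, and apply Lemmas~\ref{lem:focal} and~\ref{lem:excess} to the resulting instance with $m=\eps=1$. The signals of this instance keep their original, unconditioned laws. Then $\Lambda\le2A$, and $\gamma$ is supported on $E'$ and sums to at most $\Lambda$. By~\eqref{eq:split}, every $e\in E'$ with tail $u$ satisfies
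\[
w_e\le2p(L_e)+4|J(e)|+w_e\one{w_e\le2h_u}.
\]
We sum this over $e\in S'_j\cap E'$, apply $\E_j$, and sum over $j$. The left side becomes at least $1/2$. We bound the three terms on the right in turn.

\emph{Prices.} We have $\sum_{e,j}x_{e,j}\,p(L_e)=\sum_\ell p_\ell\sum_jx_{\ell,j}=\sum_e\gamma_eD_e\le8d\Lambda$.

\emph{Intervals.} For $j\ge1$, the conditioning ensures that $Y_j\subseteq Q$. Every stretch of $S_j$ thus has at most $B$ edges, and $\sum_{e\in S_j}|J(e)|\le B\Lambda$. For $j=0$ we use $\E|S_0|\le1$ and $|J(e)|\le\Lambda$. The total is at most $(BM+1)\Lambda$.

\emph{Excesses.} Among the edges leaving $u$, let $f_{u,j}$ be the largest value that has class $j$ and is at most $2h_u$, or $0$ if there is none. This is a function of $X_u$. If $i$ is the first class with $f_{u,i}>0$, then $2^{-i}\le f_{u,i}\le2h_u$, and the later classes add at most $2^{1-i}$. So $\sum_jf_{u,j}\le6h_u$. By~\eqref{eq:density} and Lemma~\ref{lem:excess}, the third term totals at most $48\sum_u\E(h_u)\le96k\Lambda$.

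Altogether,
\[
\tfrac12\le\big(16d+4(BM+1)+96k\big)\cdot2A .
\]
Since $BM=O(\log^2n)$, the theorem follows.
\end{proof}

\section{Discussion}

For graphs of width $k$ with $d\ge1$ labels per edge, the worst-case ratio between the prophet and the best online policy is at least of order $k+d/\log(d+1)$ and at most of order $k+d\log^2(k+1)$. Two questions remain open.
\begin{itemize}
\item \emph{Removing the logarithms.} We have neither proved nor refuted a competitive ratio of $\Omega(1/(k+d))$ on all graphs. By Theorems~\ref{thm:main} and~\ref{thm:size}, along any sequence of counterexamples the three quantities $k$, $(d\log^2k)/k$ and $(\log^2n)/(k+d)$ must tend to infinity.
\item \emph{Efficient policies.} Lemma~\ref{lem:focal} uses optimal trips, whose dynamic program keeps track of all remaining capacities. Can a nearly additive ratio be achieved in polynomial time?
\end{itemize}

\end{document}
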